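\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{From Puiseux Series to All Algebraic Traveling Waves: the Kawahara Equations of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Generalized Kawahara equations are considered for every odd order greater than three and every integer power in the nonlinear term. Their meromorphic traveling waves are classified, together with all multivalued waves that obey an autonomous algebraic equation of the first order. Apart from two exceptions, each wave is a finite sum of powers of a Jacobi elliptic function (possibly degenerate) or the derivative of such a sum. The exceptions are an equianharmonic wave of a seventh order equation and a genus two wave of a fifth order equation. In particular, a meromorphic wave never has more than two poles per period.
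\end{abstract}

\section{Introduction}

The subject of this article is the family of evolution equations
\begin{equation}\label{pde}
u_t+\alpha u^nu_x+\sum_{j=1}^{N}\beta_j\,\partial_x^{2j+1}u=0,\qquad \alpha\beta_N\neq0,
\end{equation}
where $N\geq2$ and $n\geq1$ are arbitrary integers and the coefficients are complex. The case $N=2$, $n=1$ is the Kawahara equation \cite{Kaw}. Demina and Kudryashov \cite{DK} listed the meromorphic traveling waves for $N=2$ and $n=1,2,4$. They went through the possible combinations of poles and solved an algebraic system for each. Closely related fourth order equations were treated in \cite{CNW,Wu}. For other pairs $(N,n)$, particular waves have been obtained by substituting expressions in hyperbolic or elliptic functions \cite{DKK,MH,Kud}. Such substitutions cannot show that a list is complete.

General theory supplies less detailed information. Eremenko \cite{Er} proved that, under a finiteness condition on Laurent series, meromorphic solutions are elliptic or degenerate elliptic. Eremenko, Liao and Ng \cite{ELN} verified this condition for equations $P(w^{(k)},w)=0$ of even order by means of a first integral, an idea that we use below. Entire solutions of those equations were treated recently in \cite{Mar,ENZ}. For \eqref{pde}, these methods allow up to $n$ poles per period and do not say which combinations occur. They also do not apply to branched waves, although all poles are branched unless $n$ divides $2N$.

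We call a nonconstant local analytic solution $w(z)$ \emph{algebraic} if $F(w,w')=0$ for some nonzero polynomial $F$, and we identify it with its analytic continuations. This class underlies the subequation method \cite{MC}; see also \cite{GG}, and \cite{Dem} for its study by Puiseux series. It contains every solution that is an algebraic function of $z$, of an exponential or of an elliptic function.

We classify the meromorphic and the algebraic traveling waves of \eqref{pde} for all $N$ and $n$. The two infinite families in the answer are the familiar substitutions. To our knowledge, their completeness and the two exceptional waves are new. The main tool is a quadratic differential identity, which replaces the enumeration of pole combinations.

Section 2 contains the statements and the general part of the proof. Sections 3, 4 and 5 finish the proof for the various values of $n$. In section 6 the coefficients are determined.

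\section{Method applied}

Put $D=d/dz$, $[\nu]_j=\nu(\nu-1)\cdots(\nu-j+1)$ and
\[
k=2N,\qquad p=k/n,\qquad K=[-p]_k=p(p+1)\cdots(p+k-1).
\]
Substitute $u=\gamma w(z)$, $z=x-C_0t$, into \eqref{pde}, where $\alpha\gamma^n=-(n+1)\beta_NK$. One integration gives
\begin{equation}\label{ode}
L(D^2)w=Kw^{n+1}+C,\qquad L(T)=T^N+a_1T^{N-1}+\dots+a_N .
\end{equation}
Here $a_j=\beta_{N-j}/\beta_N$ for $j<N$, $a_N=-C_0/\beta_N$, and $C$ is arbitrary. We work up to translations of $z$ and up to the symmetry $(w,C)\mapsto(rw,rC)$, $r^n=1$. By $\varphi=z^{-1}+O(z)$ we denote the solution of
\begin{equation}\label{phi}
\varphi'^2=\varphi^4+\lambda\varphi^2+\mu .
\end{equation}
For $\mu=0$ and $\lambda=\kappa^2$ it is $\kappa/\sinh\kappa z$, or $1/z$ if $\kappa=0$.

\begin{theorem}\label{main}
Every nonconstant solution of \eqref{ode} that is meromorphic in $\C$ or algebraic has one of the following forms.

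\noindent 1) For any $n$,
\begin{equation}\label{I}
w=\sum_{0\leq j\leq p/2}c_j\varphi^{p-2j},\qquad c_0=1 ,
\end{equation}
where $C=0$ unless $p$ is an even integer.

\noindent 2) For even $n$, $p>1$ and $C=0$,
\begin{equation}\label{II}
w=-\varphi'\sum_{0\leq j<(p-1)/2}c_j\varphi^{p-2-2j},\qquad c_0=1 .
\end{equation}
In 1) and 2), $\mu=0$ unless $p$ is an integer.

\noindent 3) For $N=3$, $n=2$ and $b\neq0$, the elliptic function
\begin{equation}\label{III}
w=3b-\left(\frac{\wp'+2b}{2\wp}\right)^3,\qquad g_2=0,\quad g_3=-4b^2 .
\end{equation}
It solves $w^{(6)}+259200\,b^2w=20160\,w^3+239040\,b^3$.

\noindent 4) For $N=2$, $n=3$ and $b\neq0$, the function given by the genus two equation
\begin{equation}\label{IV}
w=\chi^2+4b,\qquad \chi'^2=\tfrac49\chi\,(\chi^4+14b\chi^2+70b^2).
\end{equation}
It solves $81w''''+273280\,b^3w=3640\,w^4+278880\,b^4$.
\end{theorem}

In 3) and 4), $C\ne0$ and $p$ is not an even integer, so these waves are not covered by 1) or 2). Theorem \ref{coef} below says exactly which functions \eqref{I}, \eqref{II} are solutions.

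\begin{corollary}
Nonconstant meromorphic solutions of \eqref{ode} exist only if $n$ divides $2N$. They have at most two poles modulo their periods. Except for \eqref{III}, a solution with two poles satisfies $w(z+a)=-w(z)$ for some $a$.
\end{corollary}

The general part of the proof has four steps.

At \emph{the first step} we compare formal solutions. Each $w'w^{(2j)}$ is a total derivative, so there is a differential polynomial $H_C$ with
\begin{equation}\label{H}
DH_C(w)=w'\bigl(L(D^2)w-Kw^{n+1}-C\bigr).
\end{equation}
It consists of quadratic terms, each with an even number of derivatives, and of $-Kw^{n+2}/(n+2)-Cw$.

A Puiseux series $v=z^{-p}+\dots$ is called \emph{normalized, with data} $(c,h)$, if it solves \eqref{ode} with $C=c$ and $H_c(v)=h$. Dots always stand for higher powers of $z$. By balancing $w^{(k)}$ with $Kw^{n+1}$, we see that every Puiseux solution of \eqref{ode} with a negative leading exponent is $w=rv$, where $r^n=1$ and $v$ is normalized. The data of $v$ are $(C/r,\,H_C(w)/r^2)$.

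Let $v^*(z)=e^{i\pi p}v(e^{i\pi}z)$. This operation multiplies the coefficient of $z^\nu$ by $e^{i\pi(\nu+p)}$. The series $v^*$ is normalized, with data $(e^{i\pi p}c,\,e^{2i\pi p}h)$. Put
\[
\Delta(\nu)=[\nu]_k-(n+1)K=[\nu]_k-[k+p]_k .
\]
The polynomial $[\nu]_k$ is symmetric about $(k-1)/2$, is at most $k!$ in modulus on $[0,k-1]$, and has positive derivative for $\nu\geq k-1$. Hence the only real roots of $\Delta$ are the simple roots $-p-1$ and $k+p$.

\begin{lemma}\label{comp}
Let $v_1,v_2$ be normalized, with data $(c_1,h_1)$, $(c_2,h_2)$, and let $v_1-v_2=\epsilon z^\nu+\dots$, $\epsilon\ne0$. If $c_1\neq c_2$, then $\nu=k$. If $c_1=c_2$, then $\nu=k+p$ and $h_1\neq h_2$. In particular, the data determine the series.
\end{lemma}

\begin{proof}
Subtraction of the two equations gives $\epsilon\Delta(\nu)z^{\nu-k}+\dots=c_1-c_2$, where $\nu>-p$. If $c_1\neq c_2$, then $\nu\leq k$, so $\Delta(\nu)\neq0$ and $\nu=k$. If $c_1=c_2$, then $\Delta(\nu)=0$, so $\nu=k+p$.

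Linearize the dominant part of $H_C$ at $z^{-p}$ in the direction $z^\nu$. The result is $\eta(\nu)z^{\nu-k-p}$, where $\eta$ is a polynomial. By \eqref{H}, $(\nu-k-p)\eta(\nu)=-p\Delta(\nu)$. Thus for $c_1=c_2$ we get $h_1-h_2=-\epsilon p\Delta'(k+p)\neq0$.
\end{proof}

We use the following result \cite[Theorem 2]{Er}. \emph{Suppose that an autonomous algebraic differential equation has only one monomial of top degree and only finitely many formal Laurent solutions with a pole at zero. Then each meromorphic solution is elliptic, rational in an exponential, or rational.} By Lemma \ref{comp} this applies to $H_C(w)=\mathrm{const}$. So nonconstant meromorphic solutions of \eqref{ode} are algebraic, and from now on $w$ is an algebraic solution.

At \emph{the second step} we pass to the compact Riemann surface $X$ of the field $\C(w,w')$. This field is closed under $D$, and $dz=dw/w'$ is a meromorphic differential on $X$. Near a point where $dz$ is holomorphic, $z$ denotes its primitive vanishing at that point.

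\begin{lemma}\label{curve}
At a point of $X$ where $w$ is finite, all derivatives of $w$ are finite and $dz$ has no zero. At a pole of $w$, the differential $dz$ is holomorphic and $w=rv(z)$, with $r^n=1$ and $v$ normalized. Different poles have different $r$.
\end{lemma}

\begin{proof}
At a pole of $dz$ the operator $D$ does not lower the order of a function. There $w$ cannot have a pole, since nothing in \eqref{ode} would cancel $w^{n+1}$. Thus $w$ and its derivatives are finite there.

At any other point $z=\tau^e$ for a local parameter $\tau$, and $w$ is a Puiseux series in $z$. Suppose that $w$ is finite and that $\nu$ is its least non-integer exponent. Then the term in $z^{\nu-k}$ of $w^{(k)}$ cannot cancel in \eqref{ode}. So $w$ is a power series in $z$. All elements of the field are then Laurent series in $z$, and $e=1$.

At a pole, $r$ determines the data of $v$, hence the series of $w$. This series determines the point, because $w$ and $w'$ generate the field.
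\end{proof}

Let $S$ be the set of the series $v$ at all poles of $w$, together with their images under iteration of $*$. Put $k_0=k$ if $C\neq0$ and $k_0=k+p$ if $C=0$. By Lemma \ref{comp}, the elements of $S$ agree up to $O(z^{k_0})$. Since $S$ is invariant under $*$, there is $\phi\in z^{-p}\C[z^2]$ such that
\begin{equation}\label{pure}
v=\phi+O(z^{k_0})\qquad\text{for all }v\in S .
\end{equation}
We call $w$ \emph{rigid} if $S$ has only one element.

We shall need the following fact. If a compact Riemann surface carries a differential $dz$ without zeros, then it is a torus, or a sphere on which $dz$ has two simple poles or one double pole. The complement of the poles of $dz$ is then $\C/\Lambda$, where $\Lambda$ has rank $2$, $1$ or $0$. We write $\wp$ for the corresponding Weierstrass function, possibly degenerate. It has degree two on the surface.

For integer $p$ this applies to $X$. Indeed, $v^{**}=v$ by Lemma \ref{comp}, so each $v$ is a Laurent series, and $dz$ has no zero at the poles of $w$ either.

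At \emph{the third step} we find the rigid solutions.

\begin{lemma}\label{rigid}
A rigid solution has form 1) or 2) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Since $v=v^*$, the series $z^pv$ contains only even integer powers. Also $C=0$ unless $p$ is an even integer.

The function $f=w^n$ has the same even Laurent series $v^n$ at all its poles. By Lemma \ref{curve}, it is a Laurent series in $z$ wherever $dz$ is holomorphic. Therefore $dz$ has no zeros on the surface of $\C(f,f')$, and $f$ has only one pole there. So $f$ is an even function on some $\C/\Lambda$ with a single pole, of order $k$, at $0$. It is finite at the poles of $dz$, and its zeros in $\C$ have multiplicities divisible by $n$.

Let $\Lambda$ have rank $2$. Then $f$ has $k$ zeros, so $p$ is an integer and $w$ is meromorphic in $\C$. We have $w(-z)=(-1)^pw(z)$ and $w(z+\omega)=\sigma(\omega)w(z)$ for a character $\sigma$ of $\Lambda$. The first relation forces $\sigma^2=1$. The three functions $\varphi=\sqrt{\wp-e_j}$ satisfy equations \eqref{phi} and realize the three nontrivial characters with $\sigma^2=1$.

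If $\sigma$ is trivial, then $w$ is a polynomial in $\wp$ for even $p$, and $\wp'$ times such a polynomial for odd $p$. This gives \eqref{I} and \eqref{II} respectively. If $\sigma$ is nontrivial, then $n$ is even and $C=0$. Take $\varphi$ with character $\sigma$, and subtract from $w$ the combination of $\varphi^{(p-1)},\varphi^{(p-3)},\dots$ with the same principal part. The difference is entire with character $\sigma$, so it vanishes. As $\varphi^{(2j)}$ is an odd polynomial in $\varphi$, we get \eqref{I} for odd $p$ and \eqref{II} for even $p$.

Let $\Lambda=\pi i\kappa^{-1}\mathbb Z$. Put $\varphi=\kappa/\sinh\kappa z$ and $E=w\varphi^{-p}$. The function $E^n=f\varphi^{-k}$ is entire and $\Lambda$-periodic, and its zeros have multiplicities divisible by $n$. So $E$ is entire and even, and $E(z+\pi i/\kappa)=\pm E(z)$. The minus sign requires even $n$, and if $p$ is an even integer it forces $C=0$. Since $E=O(e^{p|\mathrm{Re}\,\kappa z|})$, it is an even or odd polynomial in $\cosh\kappa z$ of degree at most $p$.

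An even polynomial gives \eqref{I}. An odd one gives \eqref{II} when $p$ is not an odd integer, because $\cosh\kappa z=-\varphi'/\varphi^2$. When $p$ is an odd integer, it makes $w$ an odd polynomial in $\kappa\coth\kappa z$. This function also solves an equation \eqref{phi}, and we obtain \eqref{I}.

If $\Lambda=0$, then $z^pw$ is an even polynomial of degree at most $p$. This is \eqref{I} with $\varphi=1/z$.
\end{proof}

At \emph{the fourth step} we construct a quadratic identity that forces rigidity. For an integer $m\geq0$ consider
\begin{equation}\label{Theta}
\Theta(w)=\theta w''^2+P(D^2)(w'^2)+Q(D^2)(w^2),\qquad \deg P\leq m,\quad \deg Q\leq m+1,
\end{equation}
where $\theta$ is a constant, equal to $0$ if $m=0$. The terms $w''^2$, $D^{2j}(w'^2)$, $D^{2j}(w^2)$ are linearly independent differential polynomials. The exponents in $\Theta(\phi)$ are $2(j-p-m-1)$, $j\geq0$. Consequently, the absence of negative powers in $\Theta(\phi)$ amounts to
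\begin{equation}\label{count}
\lceil p\rceil+m+1
\end{equation}
homogeneous linear conditions on $\theta$, $P$, $Q$.

We also put $U(w)=pww''-(p+1)w'^2$. Then
\begin{equation}\label{U}
U(z^{-p}+\epsilon z^\nu)=\epsilon p(\nu+p)(\nu+p+1)z^{\nu-p-2}+O(\epsilon^2).
\end{equation}

\begin{lemma}\label{quad}
Suppose that $\Theta\neq0$, that $\Theta(\phi)$ has no negative powers, and that $k_0>p+2m+2$. Then $\Theta(v)$ is constant for each $v\in S$. If in addition $\theta=0$, or $\Theta$ has terms with more than four derivatives, then $w$ is rigid.
\end{lemma}

\begin{proof}
By \eqref{pure}, $\Theta(v)=\Theta(\phi)+O(z^{k_0-p-2m-2})$. Hence $\Theta(w)$ is finite at the poles of $w$. By Lemma \ref{curve} it is finite on all of $X$, so it is constant. Since $\Theta$ is homogeneous and even in $D$, each $\Theta(v)$, $v\in S$, is constant too.

Consider the part of $\Theta$ with the greatest number of derivatives. It must vanish on $z^{-p}$. Under the additional assumption it is a combination of $D^{2l}(w'^2)$ and $D^{2l+2}(w^2)$ with $0\leq l\leq m$. Therefore it is a nonzero multiple of $D^{2l}U$.

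Suppose that $v_1,v_2\in S$ and $v_1-v_2=\epsilon z^\nu+\dots$, $\epsilon\neq0$. Then $\nu\geq k_0$, so $\nu-p-2-2l>0$. By \eqref{U}, $\Theta(v_1)-\Theta(v_2)$ begins with a nonzero multiple of $z^{\nu-p-2-2l}$. This is impossible for a constant.
\end{proof}

\section{Exact solutions of equation \eqref{pde} with $n=1$ and $n\geq4$}

For $n=1$ we have $r=1$ and $e^{i\pi p}=1$. All elements of $S$ have the same data, so $w$ is rigid.

For general $n$, take $\theta=0$ and $m=\lceil p\rceil-1$ in \eqref{Theta}. There are $2m+3$ coefficients and, by \eqref{count}, $2m+2$ conditions. So a nonzero $\Theta$ exists, and by Lemma \ref{quad} the solution is rigid whenever
\begin{equation}\label{ineq}
k_0>p+2\lceil p\rceil .
\end{equation}
Let $n\geq4$, so that $p\leq N/2$. For $N=2$ the right side of \eqref{ineq} is at most $3$. For $N\geq3$ it is at most $3N/2+1<2N$. Since $k_0\geq2N$, inequality \eqref{ineq} holds. By Lemma \ref{rigid}, Theorem \ref{main} is proved for $n=1$ and $n\geq4$.

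\section{Exact solutions of equation \eqref{pde} with $n=2$}

Now $p=N$ and $k=2p$. If $C=0$, all elements of $S$ have the same data, and $w$ is rigid. Let $C\neq0$. The function $w$ is defined on $\C/\Lambda$, and we place a pole with $r=1$ at $0$.

If this is the only pole, then $w(z)-(-1)^pw(-z)$ has no poles on $X$ and vanishes at $0$. So $v=v^*$, and $w$ is rigid.

Otherwise there is exactly one more pole $a$, with $r=-1$. The series $v_1=w(z)$ and $v_2=-w(z+a)$ have constants $C$ and $-C$. By Lemma \ref{comp},
\[
g(z)=w(z)+w(z+a)
\]
has a zero of order exactly $2p$ at $0$. Its only possible poles are $\pm a$, of order at most $p$. It follows that $a\neq-a$ modulo $\Lambda$ and
\begin{equation}\label{g}
g=\epsilon(\wp-A)^{-p},\qquad \epsilon\neq0,\quad A=\wp(a),\quad 2b:=\wp'(a)\neq0 .
\end{equation}
By \eqref{pure}, $g(a+z)=-\phi(z)+O(1)$ and $g(-a+z)=\phi(z)+O(1)$. As $g$ is even, $p$ must be odd. Thus $p\geq3$, and the principal part of $(\wp(a+z)-A)^{-p}$ contains only odd powers.

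The term in $z^{1-p}$ gives $\wp''(a)=0$. From $\wp'''=12\wp\wp'$ we then obtain
\[
\wp(a+z)-A=2bz\,(1+2Az^2+bz^3+\dots).
\]
So $(\wp(a+z)-A)^{-p}$ has a nonzero term in the even power $z^{3-p}$. This forces $p=3$. Then $K=20160$ and
\[
v_1=z^{-3}(1-6Az^2+\dots),\qquad g=\epsilon z^6(1+3Az^2+\dots).
\]
Compare the coefficients of $z^{-7}$ in \eqref{ode}, and those of $z^2$ in
\[
L(D^2)g=K(v_1^2+v_1v_2+v_2^2)g+2C .
\]
We get
\[
360a_1=-6A(3K-720),\qquad 360a_1+60480A=-27KA .
\]
These equations say that $a_1=-996A$ and $a_1=-1680A$. Hence $A=0$. Together with $\wp''(a)=0$ this gives $g_2=0$, $g_3=-4b^2$.

The principal parts of $w$ are now $z^{-3}$ and $-(z-a)^{-3}$, and its constant term at $0$ vanishes. The function $\chi=-(\wp'+2b)/(2\wp)$ has poles only at $0$ and $a$, where
\[
\chi=z^{-1}-bz^2+O(z^5),\qquad \chi=-(z-a)^{-1}+O\bigl((z-a)^2\bigr).
\]
Therefore $w=\chi^3+3b$, which is \eqref{III}.

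Conversely, $\wp'^2=4\wp^3+4b^2$ implies $\chi'^2=\chi^4+8b\chi$. Thus
\[
D^2\chi^j=j(j+1)\chi^{j+2}+4bj(2j-1)\chi^{j-1}.
\]
Applying this three times, we find
\[
w^{(6)}=20160\chi^9+181440\,b\chi^6+285120\,b^2\chi^3+5760\,b^3 ,
\]
which is the equation stated in 3).

\section{Exact solutions of equation \eqref{pde} with $n=3$}

Here $k=3p$. If $C=0$ and $N\geq3$, then \eqref{ineq} reads $N>\lceil2N/3\rceil$, which is true. Three cases remain.

\emph{Case 1: $C\neq0$ and $3$ divides $N$.} Then $p$ is even, so $v^*=v$ for all $v\in S$ by Lemma \ref{comp}. Thus $w$ is even about each of its poles. If there is only one pole, $w$ is rigid.

Otherwise, place a pole with $r=1$ at $0$. Every other pole $a$ satisfies $2a\in\Lambda$; denote its coefficient by $r_a$. The function $g=w(z)-w(z+a)/r_a$ has a zero of order exactly $3p$ at $0$. Its poles have order at most $p$ and lie at the nonzero points of order two of $\C/\Lambda$. So there are three such points, $X$ is a torus, and $g=\epsilon(\wp')^{-p}$ with $\epsilon\ne0$.

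If $0$ and $a$ were the only poles of $w$, then $g$ would have only one pole. Hence $w$ has exactly three poles $0,a,a'$ and is finite at $a+a'$. The leading coefficients of $g$ at $a$ and $a'$ are $r_a-1/r_a$ and $r_{a'}$. Their moduli are $\sqrt3$ and $1$, so $|\wp''(a)|<|\wp''(a')|$. Exchanging $a$ and $a'$ gives the opposite inequality, a contradiction.

\medskip
In the other two cases $3$ does not divide $N$, and $e^{i\pi p}$ is a primitive cube root of unity. Continuation around a pole runs through all three values of $r$. So $w$ has exactly one pole on $X$, and we may take $w=v$ there. Lemma \ref{comp} gives $v^{***}=v$. Hence $v$ is a Laurent series in $z^{2/3}$, and $z^{1/3}$ is a local parameter on $X$.

\emph{Case 2: $C\neq0$, $N\geq4$ and $3$ does not divide $N$.} We show that there are no solutions. Write $v=v_-+v_0+v_+$, where the exponents of the three parts are congruent modulo $2$ to $-p$, $0$ and $p$. Since $v$ and $v^*$ have different constants, $w$ is not rigid, and by Lemma \ref{comp}
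\[
v_-=z^{-p}+\dots,\qquad v_0=\epsilon z^{3p}+\dots,\qquad \epsilon\neq0 .
\]
The terms of \eqref{ode} with exponents in the class $p$ give
\[
L(D^2)v_+-4K(z^{-k}+\dots)v_+=6Kv_-^2v_0^2=O(z^{4p}).
\]
The only root of $\Delta$ greater than $-p$ is $4p$. So either $v_+$ has order exactly $4p$, or $v_+=O(z^{7p})$.

To exclude the first possibility, take $m=\lceil p\rceil-2\geq1$ in \eqref{Theta}. There are $2m+4$ coefficients and $2m+3$ conditions, and $k>p+2m+2$. By Lemma \ref{quad} there is $\Theta\neq0$ with $\Theta(v)$ constant. As $w$ is not rigid, the part of $\Theta$ with the most derivatives is
\[
V=\theta_0ww''''+\theta_1w'w'''+\theta_2w''^2\neq0 .
\]
The linearization of $V$ at $z^{-p}$ in the direction $z^\nu$ is $R(\nu)z^{\nu-p-4}$, where
\[
R(\nu)=\theta_0\bigl([\nu]_4+[-p]_4\bigr)+\theta_1\bigl([-p]_3\,\nu-p[\nu]_3\bigr)+2\theta_2[-p]_2[\nu]_2\not\equiv0 .
\]
We have $V(z^{-p})=0$. Scaling and translating $z^{-p}$ gives $R(-p)=R(-p-1)=0$. The part of $\Theta(v)$ in the class $-p$ begins with $\epsilon R(3p)z^{2p-4}$, so $R(3p)=0$.

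Suppose that $v_+$ has order $4p$. Then the part of $\Theta(v)$ in the class $0$ begins with a nonzero multiple of $R(4p)z^{k-4}$. Since $k>4$, we get $R(4p)=0$. Hence $\theta_0\neq0$ and
\[
R(\nu)=\theta_0(\nu+p)(\nu+p+1)(\nu-3p)(\nu-4p).
\]
Setting $\nu=0$ yields $(p+2)(p+3)=12p^2$, which fails for $p>1$. Therefore $v_+=\epsilon'z^{7p}+\dots$, where $\epsilon'$ may be zero.

By Lemma \ref{curve}, the differential $U(w)^2\,dw^{(k-4)}$ is holomorphic on $X$ away from the pole of $w$. So the coefficient of $z^{-1}$ in $U(v)^2v^{(k-3)}$ must vanish. Each contribution to it comes from five terms of $v$ whose exponents add up to $k=3p$.

This sum lies in the class $0$. Hence the terms cannot all come from $v_-$, nor can four come from $v_-$ and one from $v_0$. In all other cases the sum is at least $3p$, and equality involves only the terms $z^{-p}$, $\epsilon z^{3p}$, $\epsilon'z^{7p}$. We may thus replace $v$ by the sum of these three terms. By \eqref{U}, the coefficient equals
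\[
\bigl(4\epsilon p^2(4p+1)\bigr)^2\,[-p]_{k-3}\neq0 .
\]
This contradiction settles the case.

\emph{Case 3: $N=2$, $p=4/3$ and $C$ is arbitrary.} Put $Y=w'^2$, and let $X_0$ be the surface of $\C(w,Y)$. Both $w$ and $Y$ are series in $s=z^{2/3}$. So $X$ is a double cover of $X_0$, and $s$ is a local parameter on $X_0$ at the only pole of $w$.

The quadratic differential $dz^2=dw^2/Y$ equals $\frac94s\,ds^2$ near this point. By Lemma \ref{curve} it has no other zeros on $X_0$. Its degree is $4(\text{genus}-1)$, so the genus of $X_0$ is at most one. Genus one would give an elliptic function with a single simple zero. Hence $X_0$ is a sphere.

Since $w$ has one double pole on $X_0$, we can write $w=\chi^2+4b$, with a coordinate $\chi\sim1/s$ and a constant $b$. The function $\chi'^2=d\chi^2/dz^2$ has no finite poles, so it is a polynomial in $\chi$ of degree five. Consequently
\begin{equation}\label{Y1}
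\tfrac9{16}Y=(w-4b)E_1(w)+(w-4b)^{3/2}E_2(w),
\end{equation}
where $E_1,E_2$ are polynomials of degree at most two.

On the other hand, by \eqref{pure} the function $\xi=w^{-3/4}$ satisfies $\xi'^2=1+\lambda\xi^2+\lambda_1\xi^4+O(\xi^{16/3})$ for some constants $\lambda,\lambda_1$. This means that
\begin{equation}\label{Y2}
\tfrac9{16}Y=w^{7/2}+\lambda w^2+\lambda_1w^{1/2}+O(w^{-1/2}).
\end{equation}
The integer powers in \eqref{Y1} and \eqref{Y2} give $(w-4b)E_1=\lambda w^2$, so $\lambda b=0$. The half-integer powers give $E_2=w^2+6bw+30b^2$.

If $b=0$, then $\xi'^2=1+\lambda\xi^2$. So $w=\varphi^{4/3}$ with $\mu=0$, and $w$ is rigid. If $b\neq0$, then $E_1=0$, and \eqref{Y1} becomes \eqref{IV}. The quintic in \eqref{IV} has simple roots, so the genus is two.

Conversely, \eqref{IV} implies
\[
D^2\chi^j=\tfrac29j\bigl((2j+3)\chi^{j+3}+14b(2j+1)\chi^{j+1}+70b^2(2j-1)\chi^{j-1}\bigr).
\]
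Therefore $w''=\frac{28}9(\chi^5+10b\chi^3+30b^2\chi)$ and
\begin{align*}
\tfrac{81}{280}\,w''''&=13\chi^8+208\,b\chi^6+1248\,b^2\chi^4+2352\,b^3\chi^2+420\,b^4\\
&=13w^4-976\,b^3w+996\,b^4 .
\end{align*}
This is the equation stated in 4). The proof of Theorem \ref{main} is complete.

\section{Coefficients of the exact solutions}

Equation \eqref{phi} gives
\begin{equation}\label{D2}
D^2\varphi^\nu=\nu(\nu+1)\varphi^{\nu+2}+\lambda\nu^2\varphi^\nu+\mu\nu(\nu-1)\varphi^{\nu-2}.
\end{equation}
For \eqref{I}, put $G=w$ and $\widetilde G=w^{n+1}$. For \eqref{II}, define $G$ and $\widetilde G$ by $G'=w$ and $\widetilde G'=w^{n+1}$. As $n$ is even in that case, \eqref{phi} shows that these primitives can be taken as finite sums of positive powers of $\varphi$.

In both cases $G$ and $\widetilde G$ are combinations of $1,\varphi^\rho,\varphi^{\rho+2},\dots$. Here $0<\rho\leq2$, and $\rho$ is congruent modulo $2$ to $p$ or to $p-1$ respectively. Define polynomials $\pi_\nu(T)$ by $\pi_{\rho-2}=0$, $\pi_\rho=1$ and
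\[
\nu(\nu+1)\pi_{\nu+2}=(T-\lambda\nu^2)\pi_\nu-\mu\nu(\nu-1)\pi_{\nu-2}.
\]
Let $\Pi$ be the linear map with $\Pi(1)=0$ and $\Pi(\varphi^\nu)=\pi_\nu$.

\begin{theorem}\label{coef}
Let $w$ be a function \eqref{I} or \eqref{II}, with $\mu=0$ for non-integer $p$. It solves an equation \eqref{ode} if and only if $\Pi(G)$ divides $\Pi(\widetilde G)$. In that case $L=K\,\Pi(\widetilde G)/\Pi(G)$.
\end{theorem}

\begin{proof}
Since $\deg\pi_\nu=(\nu-\rho)/2$, the kernel of $\Pi$ consists of the constants. The last term of \eqref{D2} is constant for $\nu=\rho$, because either $\mu=0$ or $\rho\in\{1,2\}$. Hence $\Pi D^2=T\,\Pi$.

Equation \eqref{ode} says that $L(D^2)G-K\widetilde G$ is constant; for \eqref{II}, parity shows that $C$ must be zero. This is equivalent to $L\,\Pi(G)=K\,\Pi(\widetilde G)$. Comparison of the leading terms shows that the quotient is monic of degree $N$.
\end{proof}

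The divisibility condition consists of $\deg\Pi(G)$ polynomial equations. This is also the number of unknown coefficients at positive powers of $\varphi$ in $G$. For $p\leq2$ there are no equations, and we obtain an explicit list.

\begin{corollary}\label{list}
For $n\geq N$, the meromorphic and algebraic traveling waves are exactly the following, with $L$ given by Theorem \ref{coef} in a)--c).

\noindent a) For $n=N$: $w=\varphi^2+c$ and, if $n$ is even, $w=-\varphi'$. The constants $\lambda,\mu,c$ are arbitrary.

\noindent b) For $n=2N$: $w=\varphi$, with arbitrary $\lambda,\mu$.

\noindent c) For all other $n>N$: $w=\varphi^p$ with $\varphi=\kappa/\sinh\kappa z$ or $1/z$, for which
\[
L(T)=\prod_{j=0}^{N-1}\bigl(T-\kappa^2(p+2j)^2\bigr),\qquad C=0 .
\]
If $n$ is even and $n<2N$, there is also $w=-\varphi'\varphi^{p-2}$ with the same $\varphi$.

\noindent d) For $N=2$, $n=3$: in addition, the wave \eqref{IV}.
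\end{corollary}

For $N=2$, parts a) and b) recover the families found in \cite{DK} for $n=2$ and $n=4$. For example, $w=-\varphi'$ gives $L=T^2+10\lambda T-11\lambda^2+108\mu$. Part c) shows that for $n\geq5$ the known wave $\mathrm{sech}^{4/n}$ \cite{DKK} and its limit $z^{-4/n}$ are, up to complex translation and scaling, the only algebraic waves of the fifth order equation.

\section{Conclusion}

The classification of \cite{DK}, which concerns three equations of the fifth order, has been extended to every order, to every integer power, and to branched algebraic waves. Substitutions \eqref{I} and \eqref{II} produce all these waves except \eqref{III} and \eqref{IV}. For $n\geq N$ the list is explicit. For $n<N$ the form of each wave is known, and its coefficients are the solutions of the square polynomial system of Theorem \ref{coef}. We have not solved or counted the solutions of that system in general.

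\end{document}
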